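\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Equisingularity of Formal Arcs\\ and the $p$-adic Basic Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X\subset\A^N$ be a reduced complex affine variety of pure dimension
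$n>0$, and write $\cL(X)$ for its scheme of formal arcs. The {\it depth}
of an arc $\gamma\in X(\C[[t]])$ is the order of vanishing along $\gamma$
of the Jacobian ideal of $X$. It is finite unless $\gamma$ lies in the
singular locus. Grinberg and Kazhdan [GK] showed that an arc of finite
depth has a {\it model}: a scheme $Y$ of finite type, with a point $y$,
such that
$$\cL(X)_\gamma\cong Y_y\times D^\infty .$$
The analytic germ $(Y,y)$ is unique up to smooth factors (see [GK] and
[BNS, \S1]). We call two arcs {\it equisingular} if the germs of their
models become homeomorphic after multiplication by suitable vector spaces.
Our first result says that this relation is governed by valuations.

\begin{thm}\label{main}
For every $d$ there are regular functions $g_1,\dots,g_s$ on $X$ with the
following property. If $\gamma$ and $\gamma'$ are arcs of depth at most
$d$, and $\ord g_i(\gamma)=\ord g_i(\gamma')$ for all $i$, then $\gamma$
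and $\gamma'$ are equisingular.
\end{thm}

Pull the $g_i$ back to a resolution on which they define a divisor with
normal crossings. Then arcs of depth at most $d$ which meet the components
of this divisor with the same multiplicities are equisingular. So, in each
depth, the singularities of the arc space are stratified by contact loci
in the sense of [ELM].

It is clear from Drinfeld's equations [Dr] that the topological type of
the model depends constructibly on a finite jet of $\gamma$. The new point
is that conditions on the jet which cannot be expressed by orders of
vanishing have no effect on it. The theorem is sharp in two ways: it fails
for the analytic type of the model, and the $g_i$ cannot be chosen
independently of $d$.

Our second result concerns harmonic analysis. For a variety over a finite
field $\kappa$, Bouthier, Ng\^o and Sakellaridis [BNS] define a function
$\IC$ on the arcs of finite depth. Its value is the trace of Frobenius on
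the stalk of the intersection complex of a model. This is the expected
{\it basic function} of a singular variety, and in important cases it
generates a local $L$-factor (see [BK], [Sa], [BNS], [SW]). The definition
uses the coefficient field of $\kappa[[t]]$, and does not apply to the
$p$-adic integers. As far as we know, a $p$-adic counterpart has been
available only where a group action gives an explicit formula that can be
copied. We construct one for an arbitrary variety, in each depth, at almost
all primes.

Let $X\subset\A^N_\Z$ be a closed subscheme whose generic fiber is reduced
and of pure dimension $n>0$. Let $F$ be a non-archimedean local field, with
ring of integers $\cO$, uniformizer $\pi$ and residue field $\kappa$. The
depth of a point of $X(\cO)$ is defined as for arcs. The {\it leading term}
of $a\in F^\times$ is
$$\lt(a)=(\ord a,\; a\pi^{-\ord a}\bmod\pi)\in\Z\times\kappa^\times,$$
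and we put $\lt(0)=\infty$. Given polynomials $g_1,\dots,g_s$, we say that
$x\in X(\cO)$ {\it matches} $\gamma\in X(\kappa[[t]])$ if
$\lt g_i(x)=\lt g_i(\gamma)$ for all $i$.

\begin{thm}\label{padic}
For every $d\geq1$ there are polynomials $g_1,\dots,g_s$ with integer
coefficients, and an integer $p_0$, such that the following holds whenever
${\rm char}\,\kappa>p_0$ and $x\in X(\cO)$ has depth at most $d$.

(i) Some arc $\gamma\in X(\kappa[[t]])$ matches $x$, and every such arc has
the same depth as $x$.

(ii) The number $\IC(\gamma)$ is the same for all arcs matching $x$. We
denote it by $\IC_F(x)$.

(iii) $\IC_F(x)$ depends only on $x$ modulo $\pi^{3d}$, and does not depend
on $\pi$.

Any two systems of polynomials satisfying (i) and (ii) define the same
function $\IC_F$ for all $F$ of large enough residue characteristic.
\end{thm}

The proof gives a formula. There are a scheme $B$ of finite type, a graded
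$\ell$-adic sheaf $\cG$ on $B$, and a map $\beta$ from points of depth at
most $d$ to $B(\kappa)$, defined uniformly in $F$, such that
\begin{equation}\label{formula}
\IC_F(x)={\rm Tr}\,({\rm Frob},\,\cG_{\beta(x)}).
\end{equation}
Thus the basic function is motivic in each depth.

Theorem \ref{padic} does not settle the $p$-adic problem completely. The
bound $p_0$ depends on $d$. For a given $p$-adic field we therefore obtain
$\IC_F$ only up to a certain depth, which tends to infinity with $p$. We do
not construct an intersection complex on the space of Witt vector arcs.

Drinfeld [Dr] proved the existence of models over any field, and we use his
equations. Bourqui and Sebag determined the models of general arcs on
curves and on toric varieties ([BS1], [BS2]; see also [BMS]). Chiu [Ch]
studied models at generic points of maximal divisorial sets, and describes
the relation between models and the singularities of $X$ as wide open.
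Those results concern general members of a family of arcs, while Theorem
\ref{main} also controls all the special members. The passage from contact
loci to a formula such as (\ref{formula}) follows Denef [De].

The proofs combine two known facts. The first is that tangent vectors to a
space of arcs can be multiplied by $t$. The second is Mostowski's theorem
[Mo] that every variety has a stratification whose tangent vectors extend
to Lipschitz vector fields. Multiplying such a field by $t$ gives another
Lipschitz field, whose flow is again a family of homeomorphisms of the
model. It follows that the tangent spaces to the topological strata are
$\C[[t]]$-modules. We then show that the strata are invariant under all
automorphisms of the ring of power series, including those which move the
coefficient field. This forces them to be defined by valuations.

Section 2 contains the lemma on Lipschitz vector fields. Sections 3 and 4
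are devoted to the two theorems, and Section 5 gives examples.

\medskip\noindent
{\bf Conventions.} We write $S_p$ for the formal neighborhood of a point
$p\in S$, and $D^\infty$ for a countable product of formal discs. A
{\it test-ring} over a field is a local algebra $(A,\fm)$ with that residue
field and with $\fm$ nilpotent. Smooth points and tangent spaces of an
algebraic set always refer to its reduced structure. Traces on graded
spaces are alternating traces.

\section{Lipschitz Vector Fields}

Let $Y_0\subset Y\subset\C^r$ be closed algebraic sets, with the classical
topology. A {\it local symmetry} is a homeomorphism $\phi:U\to U'$ between
open subsets of $Y$ such that $\phi(U\cap Z)=U'\cap Z$ when $Z$ is $Y_0$
or an irreducible component of $Y$. A constructible set
$\Lambda\subset Y_0$ is {\it intrinsic} if
$\phi(U\cap\Lambda)=U'\cap\Lambda$ for every local symmetry. Differences
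and closures of intrinsic sets are intrinsic.

Let $\Theta:\C^r\to{\rm End}(\C^r)$ be a holomorphic map. We say that
$\Theta$ {\it preserves} a closed algebraic set $Z$ if
$\Theta(p)\,T_pZ\subset T_pZ$ at every smooth point $p$ of $Z$.

\begin{lemma}\label{key}
If $\Theta$ preserves $Y$ and $Y_0$, then it preserves every closed
intrinsic subset of $Y_0$.
\end{lemma}

We need two lemmas on vector fields. The first is due to Mostowski.

\begin{lemma}\label{mostowski} {\em [Mo], [Pa1], [Pa2]}
Let $Z_1,\dots,Z_s\subset\C^r$ be closed algebraic sets, with union $Z$.
Near any of its points, $Z$ has a finite stratification by submanifolds
such that each $Z_i$ is a union of strata, and every vector tangent to a
stratum is the value of a Lipschitz vector field on $Z$ which is tangent to
all the strata. \done
\end{lemma}

This is the existence of a Lipschitz stratification compatible with the
$Z_i$, together with the extension property [Pa1, Proposition 1.5]. One
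starts from a compactly supported smooth field on the given stratum,
extends it by zero to the rest of its skeleton, and then extends it from
each skeleton to the next.

\begin{lemma}\label{flow}
Let $Z\subset\C^r$ be a closed algebraic set, and $w$ a locally Lipschitz
vector field on an open subset of $\C^r$. If $w$ is tangent to $Z$ at
smooth points, then the local flow of $w$ preserves every irreducible
component of $Z$.
\end{lemma}

\pf Let $Z'$ be a component, of dimension $a$, and put
$S=Z'\cap{\rm Sing}\,Z$. We work near a point of $Z'$, with times
$|\tau|\leq\epsilon$, so that the flow $\phi_\tau(p)$ is Lipschitz in
$(\tau,p)$. The points whose trajectories meet $S$ lie in a Lipschitz image
of $[-\epsilon,\epsilon]\times S$. Since $S$ has real dimension at most
$2a-2$, this image has $2a$-dimensional Hausdorff measure zero. Hence the
points $p\in Z'$ whose trajectories avoid $S$ are dense in $Z'$.

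For such a point, the set of times with $\phi_\tau(p)\in Z'$ is closed. It
is also open, because $w$ restricts to a Lipschitz field on the manifold
$Z'\setminus S$, and trajectories are unique. So the trajectory stays in
$Z'$. By continuity, this holds for every $p\in Z'$. \done

\noindent{\bf Proof of Lemma \ref{key}:}
Let $\Sigma\subset Y_0$ be closed and intrinsic. Apply Lemma
\ref{mostowski} to $Y$, $Y_0$ and $\Sigma$, near a smooth point of
$\Sigma$. Let $p$ be a smooth point of $\Sigma$ lying in a stratum which is
open in $\Sigma$, and let $v\in T_p\Sigma$. Extend $v$ to a Lipschitz field
$w$ tangent to the strata, and extend $w$ to a Lipschitz field on a
neighborhood in $\C^r$.

The field $w$ is tangent to $Y$ and to $Y_0$ at their smooth points. By
hypothesis, so is the locally Lipschitz field $\Theta w$. By Lemma
\ref{flow}, the flow of $\Theta w$ consists of local symmetries. The
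trajectory of $p$ therefore stays in $\Sigma$, and its initial velocity
$\Theta(p)v$ lies in $T_p\Sigma$. The points $p$ considered are dense, so
the same holds at every smooth point. \done

\section{Proof of Theorem \ref{main}}

The proof has five steps. We carry them out over a subfield $k\subset\C$
over which $X$ is defined. Here we need $k=\C$, and in Section 4 we will
need $k=\Q$.

\step{Step 1: Equations for the model.}
Fix generators of the ideal of $X$, and put $l=N-n$. A {\it chart} consists
of $l$ of the generators, $f=(f_1,\dots,f_l)$, a splitting $z=(z',z'')$ of
the coordinates with $z''\in\A^l$, and an integer $e\geq0$. Put
$M=\partial f/\partial z''$ and $\Delta=\det M$, and let $\hat M$ be the
adjugate of $M$. An arc $\gamma$ {\it belongs} to the chart if
$\ord\Delta(\gamma)=e$. Every arc of depth at most $d$ belongs to one of
the finitely many charts with $e\leq d$. If $e=0$, the arc is centered at
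a smooth point, and its model is a point.

Fix a chart with $e>0$, and put $m=3e$. Let $E$ be the affine space of
pairs $(q,z)$, where $q$ is a monic polynomial in $t$ of degree $e$, and
$z$ is an $N$-tuple of polynomials of degree less than $m$. Define
$Y\subset E$ by
\begin{equation}\label{eqs}
\Delta(z)\equiv0\pmod q,\qquad \hat M(z)f(z)\equiv0\pmod{q^3}.
\end{equation}
We identify the subspace $\{q=t^e\}$ with the space $J$ of jets in $\A^N$
modulo $t^m$, and set $Y_0=Y\cap J$. For an arc $\gamma$ belonging to the
chart, let $\rho(\gamma)=(t^e,\gamma\bmod t^m)\in Y_0$.

The following is Drinfeld's construction [Dr, \S2], with some redundant
variables added. It is valid over any field over which $X$ has pure
dimension $n$.

\begin{lemma}\label{model}
The pair $(Y,\rho(\gamma))$ is a model of $\gamma$. More precisely, there
is an isomorphism
$$Y_{\rho(\gamma)}\times D^\infty\cong\cL(X)_\gamma\times D^\infty,$$
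under which $q$ is the Weierstrass polynomial of $\Delta$ along the
deformed arc, and $z$ is congruent to the deformed arc modulo $q^2$.
\end{lemma}

\pf Where $\Delta\neq0$, the scheme $\{f=0\}$ is smooth of dimension $n$.
It therefore coincides with $X$ near the generic point of $\gamma$. Since
$A[[t]]\subset A((t))$, the deformations of $\gamma$ in the two schemes
over a test-ring $A$ are the same.

Consider pairs $(q,z)$ satisfying (\ref{eqs}), where $q$ is a monic
polynomial deforming $t^e$, and $z\in A[[t]]^N$ deforms $\gamma$. Division
by $q^3$ identifies them with the $A$-points of
$Y_{\rho(\gamma)}\times D^\infty$. For such a pair, $\Delta(z)=qu$ with $u$
a unit. Multiplying by $\hat M(z)$ and dividing by $q^3$ turns the equation
$f(z',z''+q^2\eta)=0$ into the equivalent equation
$$q^{-3}\hat M(z)f(z)+u\eta+q\cdot(\mbox{terms of degree}\geq2\mbox{ in }\eta)=0.$$
This has a unique solution $\eta\in\fm[[t]]^l$.

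Conversely, a deformation $(z',z'')$ of $\gamma$ in $X$ determines $q$ by
Weierstrass preparation. Then $(q,z',z''-q^2\eta)$ satisfies (\ref{eqs})
for every $\eta\in\fm[[t]]^l$. So the pairs are also the $A$-points of
$\cL(X)_\gamma\times D^\infty$. Finally, the last factor can be absorbed,
since $\cL(X)_\gamma$ already has a factor $D^\infty$ by [Dr]. \done

\step{Step 2: Multiplication by $t$.}
A tangent vector to $E$ at $(q,z)$ is a pair $(\dot q,\dot z)$ with
$\deg\dot q<e$ and $\deg\dot z<m$. Define
$$\Theta(\dot q,\dot z)=(t\dot q\bmod q,\;\; t\dot z\bmod q^3).$$
This endomorphism depends polynomially on $q$. Along $J$, on vectors
tangent to $J$, it is multiplication by $t$ in $(\C[t]/t^m)^N$.

\begin{lemma}\label{theta}
$\Theta$ preserves $Y$ and $Y_0$.
\end{lemma}

\pf A tangent vector at a smooth point of $Y$ is the velocity of a formal
curve $(q(\tau,t),z(\tau,t))\in Y(\C[[\tau]])$. Apply the homomorphism
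$$\C[[\tau]][t]\to\C[t][[\lambda]],\qquad\tau\mapsto\lambda t,$$
and call the result $(\tilde q,\tilde z)$. The congruences (\ref{eqs})
continue to hold in $\C[t][[\lambda]]$.

The ring $\C[t][[\lambda]]/(\tilde q)$ is $\lambda$-adically complete, has
no $\lambda$-torsion, and reduces to $\C[t]/(q(0,t))$ modulo $\lambda$. It
is therefore free over $\C[[\lambda]]$, with basis $1,\dots,t^{e-1}$. Hence
$\tilde q$ is a unit times a monic polynomial
$q_\lambda\in\C[[\lambda]][t]$ of degree $e$. Let $z_\lambda$ be the
remainder of $\tilde z$ modulo $q_\lambda^3$. Then $(q_\lambda,z_\lambda)$
is a formal curve in $Y$ through the same point.

To first order, $\tilde q=q+\lambda t\dot q$ and
$\tilde z=z+\lambda t\dot z$. So the new curve has velocity
$\Theta(\dot q,\dot z)$. Its source is reduced, so this vector is tangent
to the reduced variety. If the first curve lies in $Y_0$, then
$q_\lambda=t^e$, and the second lies in $Y_0$ as well. \done

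Let $G$ be the algebraic group of automorphisms of $k[t]/t^m$. It acts on
$J$ and preserves $Y_0$.

\begin{lemma}\label{strata}
Let $\Sigma\subset Y_0$ be closed and intrinsic. Then $\Sigma$ is
$G$-invariant, and its tangent spaces at smooth points are stable under
multiplication by $t$.
\end{lemma}

\pf The second claim follows from Lemmas \ref{key} and \ref{theta}. For the
first, note that the translations $t\mapsto t+a$ preserve $Y$. So the field
$\vartheta=(\partial_tq,\partial_tz)$ is tangent to $Y$ at smooth points.
By Lemma \ref{theta}, so is $\Theta^i\vartheta$.

For $i\geq1$, the restriction of $\Theta^i\vartheta$ to $J$ is
$(0,\,t^i\partial_tz)$. These restrictions are the infinitesimal generators
of the action of $G$, so they are tangent to $Y_0$. By Lemma \ref{flow},
the flows of the complex multiples of $\Theta^i\vartheta$ are local
symmetries, and hence preserve $\Sigma$. The claim follows because $G$ is
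connected. \done

\step{Step 3: Moving the coefficient field.}
Let $K\supset k$ be a field. Any $k$-algebra automorphism of $K[[t]]$ acts
on $J(K)=(K[t]/t^m)^N$. This action need not be algebraic, since the
automorphism need not preserve $K$.

\begin{lemma}\label{aut}
Let $\Lambda\subset Y_0$ be intrinsic and defined over $k$. Then
$\Lambda(K)$ is invariant under all $k$-algebra automorphisms of $K[[t]]$.
\end{lemma}

\pf The set $\bar\Lambda\setminus\Lambda$ is intrinsic, defined over $k$,
and of smaller dimension. By induction, it suffices to treat a closed
intrinsic set $\Sigma$.

Let $\sigma$ be an automorphism. Automorphisms of $K$ over $k$, acting on
coefficients, preserve $\Sigma(K)$. So does $G(K)$, by Lemma \ref{strata}.
We may therefore assume that $\sigma$ is the identity modulo $t$, and that
$\sigma(t)=t$. If $\sigma$ is the identity modulo $t^i$, then
$$\sigma(a)\equiv a+t^i\partial(a)\pmod{t^{i+1}},\qquad a\in K,$$
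for some $k$-derivation $\partial$ of $K$. Letting $\partial$ act on
coefficients, we see that $\exp(-t^i\partial)\,\sigma$ is the identity
modulo $t^{i+1}$. It thus suffices to prove that
$\exp(t^i\partial)\xi\in\Sigma(K)$ for $\xi\in\Sigma(K)$ and $i\geq1$.

Suppose first that $\xi$ is a smooth point. Let $h_1,\dots,h_c$ be local
equations of $\Sigma$ at $\xi$, defined over $k$, with independent
differentials. Write $\theta$ for multiplication by $t^i$ on tangent
vectors to $J$. By Lemma \ref{strata}, the form $dh_a\circ\theta$ is
conormal to $\Sigma$. Hence
$$dh_a\circ\theta=\sum_bA_{ab}\,dh_b+\sum_bh_b\,\omega_{ab},$$
with functions $A_{ab}$ and $1$-forms $\omega_{ab}$ regular near $\xi$.

Put $\xi_\lambda=\exp(\lambda t^i\partial)\xi\in J(K[\lambda])$, and
$u_a=h_a(\xi_\lambda)\in K[[\lambda]]$. Extend $\partial$ by
$\partial\lambda=0$. We have $d\xi_\lambda/d\lambda=\theta(\partial\xi_\lambda)$
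and $\partial u_b=dh_b(\partial\xi_\lambda)$. Therefore
$$\frac{du_a}{d\lambda}=\sum_bA_{ab}(\xi_\lambda)\,\partial u_b
+\sum_bu_b\,\omega_{ab}(\partial\xi_\lambda).$$
All the $u_a$ are divisible by $\lambda$. If they are divisible by
$\lambda^j$, this equation shows that they are divisible by
$\lambda^{j+1}$. So they vanish, and $\xi_\lambda\in\Sigma(K[\lambda])$.
Setting $\lambda=1$ proves the claim.

Now let $\xi$ be arbitrary. Extending $\partial$, we may assume that $K$ is
algebraically closed. Choose $\xi(\tau)\in\Sigma(K[[\tau]])$ with
$\xi(0)=\xi$, whose generic point is a smooth point of $\Sigma$. Let
$\partial$ act on the coefficients of $K((\tau))$. By the previous case,
$\exp(t^i\partial)\xi(\tau)$ lies in $\Sigma$. Its coordinates are in
$K[[\tau]]$, so we may set $\tau=0$. \done

\step{Step 4: Arcs with the same valuation.}

\begin{lemma}\label{cohen}
Let $z_1,z_2\in K[[t]]^N$ satisfy $\ord g(z_1)=\ord g(z_2)$ for every
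polynomial $g$ over $k$. Then, after enlarging $K$, some $k$-algebra
automorphism of $K[[t]]$ carries $z_1$ to $z_2$.
\end{lemma}

\pf The two evaluation maps have the same kernel, and induce the same
valuation on the fraction field of the quotient. Let $R$ be the completion
of its valuation ring. We obtain two local homomorphisms
$\iota_1,\iota_2:R\to K[[t]]$. By Cohen's structure theorem, $R$ is $k'$ or
$k'[[\varpi]]$, for a field $k'\supset k$. Enlarge $K$ to an algebraically
closed field whose cardinality is uncountable and greater than that of
$k'$.

In characteristic zero, the subfield $\iota_j(k')$ is contained in a
coefficient field of $K[[t]]$. After composing $\iota_j$ with an
automorphism, we may thus assume that $\iota_j(k')\subset K$. If
$R=k'[[\varpi]]$, then $\iota_j(\varpi)$ is $t^b$ times a unit, where $b$
does not depend on $j$. After a substitution in $t$, we may assume that
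$\iota_j(\varpi)=t^b$. The two embeddings of $k'$ in $K$ are conjugate
under an automorphism of $K$ over $k$. Acting on coefficients, this
automorphism carries $\iota_1$ to $\iota_2$. \done

\step{Step 5: Finitely many functions suffice.}

\begin{lemma}\label{finite}
Let $\Lambda\subset Y_0$ be intrinsic and defined over $k$. There are
polynomials $g_1,\dots,g_s$ over $k$, and an integer $c$, such that for
$z\in\C[[t]]^N$, the numbers $\min(\ord g_i(z),c)$ determine whether
$z\bmod t^m$ lies in $\Lambda$.
\end{lemma}

\pf Let $L$ be the arc scheme of $\A^N_k$. Let $P\subset L\times L$ be the
set of pairs $(z_1,z_2)$ such that the truncation of $z_1$ is in $\Lambda$
and that of $z_2$ is not. For a polynomial $g$ and an integer $j$, let
$Q_{g,j}\subset L\times L$ be defined by the condition
$$\ord g(z_1)\geq j\iff\ord g(z_2)\geq j.$$
All these sets are constructible. A scheme-theoretic point of $L\times L$
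is a pair of arcs over some field $K$. So Lemmas \ref{aut} and \ref{cohen}
show that $P\cap\bigcap_{g,j}Q_{g,j}$ is empty. An affine scheme is compact
in the constructible topology. Hence finitely many of the $Q_{g,j}$ already
have empty intersection with $P$. \done

We can now finish the proof, with $k=\C$. Partition $Y_0$ according to the
homeomorphism type of the germ $(Y,p)$. This type is constant on the
connected strata of an algebraic Whitney stratification of $Y$. The
partition is therefore finite and constructible, and its parts are
intrinsic by definition.

Apply Lemma \ref{finite} to each part, for each chart with $0<e\leq d$.
Collect the resulting polynomials, and add all the minors $\Delta$. Two
arcs of depth at most $d$ along which these functions have the same orders
belong to a common chart, and their images under $\rho$ lie in the same
part. By Lemma \ref{model}, they are equisingular. \done

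\begin{rmk}
{\em Taking $Y=Y_0$ to be a jet scheme of $X$, the same argument shows that
the local topological type of that jet scheme is determined by the orders
of finitely many polynomials along any lift of the jet to an arc in
$\A^N$.}
\end{rmk}

\section{Proof of Theorem \ref{padic}}

Fix a prime $\ell$. Following [BNS], let $\IC_Y$ be the direct sum of the
intersection complexes of the irreducible components of $Y$, each shifted
so that it is $\Q_\ell$ in degree zero on the smooth locus. For an arc
$\gamma$ over a finite field, $\IC(\gamma)$ is the trace of Frobenius on
the stalk of $\IC_Y$ at $y$, for any model $(Y,y)$. It is independent of
the model by [BNS, Proposition 1.2].

\step{Step 1: The strata of the intersection complex.}
Take $k=\Q$, and fix a chart with $0<e\leq d$. Let $\cH$ be the graded sum
of the cohomology sheaves of $\IC_Y$, restricted to $Y_0$. Let $\Lambda_1$
be the largest open subset of $Y_0(\C)$ on which $\cH$ is locally constant.
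Define $\Lambda_2$ in the same way for the restriction of $\cH$ to
$Y_0\setminus\Lambda_1$, and so on.

Each $\Lambda_j$ is a union of strata of an algebraic Whitney
stratification of $(Y,Y_0)$, so we obtain a finite constructible partition.
Local constancy of a constructible sheaf can be tested on algebraic curves.
The $\Lambda_j$ are therefore stable under ${\rm Aut}(\C)$, that is,
defined over $\Q$. They are intrinsic, because the intersection complex of
each component of $Y$ is invariant under homeomorphisms [GM, \S4].

Apply Lemma \ref{finite} to all the $\Lambda_j$. We obtain polynomials
$g_i$ over $\Q$, to which we add $\Delta$, and an integer $c$, which we
take greater than $m$.

\step{Step 2: Descent along contact loci.}
Let $Z\subset X_\Q$ be a closed integral subscheme. Choose a proper
birational map $Z'\to Z$, with $Z'$ smooth, such that the $g_i$ which are
nonzero on $Z$ define a divisor with simple normal crossings on $Z'$. It is
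an isomorphism over a dense open set $Z^\circ\subset Z$. By noetherian
induction, $X_\Q$ is a disjoint union of finitely many such sets $Z^\circ$.

Cover $Z'$ by finitely many affine open sets $V$ with \'etale coordinates
$u_1,\dots,u_a$, in which each nonzero $g_i$ is a unit times a monomial in
$u_1,\dots,u_b$. For $\nu\in\{0,\dots,c\}^b$, let $C_\nu$ be the variety of
jets in $V$ modulo $t^c$ such that $\min(\ord u_j,c)=\nu_j$ for $j\leq b$.
Put
$$B_\nu=\{v\in V\mid u_j(v)=0\Leftrightarrow\nu_j>0,\ \ j\leq b\}
\times{\mathbb G}_m^{\{j\,\mid\,0<\nu_j<c\}}.$$
Let ${\rm pr}:C_\nu\to B_\nu$ record the center of the jet and the leading
coefficients of the $u_j$ with $0<\nu_j<c$. The remaining Taylor
coefficients of the coordinates identify $C_\nu$ with the product of
$B_\nu$ and an affine space.

Every jet in $V$ extends to an arc, and the numbers $\min(\ord g_i,c)$ are
constant on $C_\nu$. We keep only those $\nu$ for which $\ord\Delta=e$. For
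these, $\rho$ defines a morphism $C_\nu\to Y_0$. By Lemma \ref{finite}, its
image lies in a single $\Lambda_j$. Hence $\rho^*\cH$ is locally constant
on $C_\nu(\C)$. Put $\cG={\rm pr}_*\rho^*\cH$. The fibers of ${\rm pr}$ are
contractible, so the adjunction map
\begin{equation}\label{descent}
{\rm pr}^*\cG\longrightarrow\rho^*\cH
\end{equation}
is an isomorphism in the classical topology. By the comparison theorem, it
is an isomorphism of $\ell$-adic sheaves over $\Q$.

There are finitely many of these data for each chart. After inverting an
integer, they all extend over $\Z$. By generic base change ([BBD, \S6.1],
[KL, \S3]), we may also assume that the formation of $\IC_Y$ commutes with
passage to the fibers, and that (\ref{descent}) remains an isomorphism.
Let $B$ be the disjoint union of all the $B_\nu$, over all charts, $Z$ and
$V$, with the sheaf $\cG$. Add to $B$ a point carrying the sheaf $\Q_\ell$,
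to account for depth zero.

Let $F$ have large residue characteristic, and let $x\in X(\cO)$ have depth
$e$, with $0<e\leq d$. Take the first chart, in a fixed ordering, with this
value of $e$ and with $\ord\Delta(x)=e$. As an $F$-point, $x$ lies in
exactly one $Z^\circ$. By properness, it lifts uniquely to $Z'(\cO)$. Take
the first $V$ containing the reduction of this lift. The orders of the
$u_j$ determine $\nu$. The reduction of the lift and the leading terms of
the $u_j$ determine a point $\beta(x)\in B_\nu(\kappa)$. Points of depth
zero are sent to the extra point.

For $F=\kappa((t))$, Lemma \ref{model} and (\ref{descent}) give
\begin{equation}\label{trace}
\IC(\gamma)={\rm Tr}\,({\rm Frob},\,\cG_{\beta(\gamma)}).
\end{equation}

\step{Step 3: Transfer.}
We use the Denef--Pas language, which has sorts for the field, the residue
field and the value group, and a symbol for each component of $\lt$.

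\begin{lemma}\label{pas} {\em [Pas, Theorem 4.1]}
Let $\psi(x,b)$ be a formula, where the variables $x$ run over the field,
and the variables $b$ over the residue field and the value group. There are
polynomials $g_1,\dots,g_s\in\Z[x]$, and a formula $\psi'$ involving only
the residue field and the value group, such that
$$\psi(x,b)\iff\psi'(\lt g_1(x),\dots,\lt g_s(x),b)$$
in every local field of large enough residue characteristic. \done
\end{lemma}

Pas proves this in residue characteristic zero, and the form above follows
by compactness. In particular, a formula with no free field variables
defines the same set in $F$ and in $\kappa((t))$.

The depth and the map $\beta$ are defined by formulas which do not depend
on $F$. Apply Lemma \ref{pas} to their graphs, and take the resulting
polynomials as the $g_i$ of the theorem. If $x$ matches $\gamma$, then the
two have the same depth, and $\beta(x)=\beta(\gamma)$. The set of tuples
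$(\lt g_i(x))_i$ with $x\in X(\cO)$ is defined by a formula with no free
field variables. It is therefore the same for $F$ and for $\kappa((t))$.
This proves (i). Together with (\ref{trace}), it proves (ii) and
(\ref{formula}).

For (iii), let $x_1\equiv x_2\pmod{\pi^{3d}}$ have depth at most $d$. The
same reasoning, applied to pairs, gives arcs
$\gamma_1\equiv\gamma_2\pmod{t^{3d}}$ matching $x_1$ and $x_2$. These arcs
belong to a common chart and have the same image under $\rho$. So
$\IC(\gamma_1)=\IC(\gamma_2)$. Replacing $\pi$ by $u\pi$ changes leading
terms in the same way as a substitution $t\mapsto at$, with
$a\in\kappa^\times$, does. Such a substitution is an automorphism of
$\cL(X)$, and so preserves $\IC$.

Finally, consider two systems of polynomials satisfying (i) and (ii). In
large residue characteristic, Lemma \ref{pas} gives an arc matching $x$ for
both systems at once. The two values of $\IC_F(x)$ are therefore equal.
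\done

\section{Examples}

\noindent
{\bf Example 1.} Let $P(x,j)=x_1^3+x_2^3+x_3^3-3jx_1x_2x_3$, and let
$X\subset\A^6$ be the hypersurface $vw+P(x,j)=0$. Consider an arc with
$v=0$, $x=0$, $w=t^e$, and $j=j(t)$ arbitrary. It has depth $e$.
Weierstrass division, as in [Dr, \S2], shows that a model is the scheme of
triples $(q,x,j)$, with $q$ monic of degree $e$ and $x,j$ taken modulo $q$,
such that $P(x,j)\equiv0\pmod q$.

For $e=1$, up to a smooth factor, this is the hypersurface $\{P=0\}$ at the
point $(0,j(0))$. Its tangent cone determines the plane cubic $C_{j(0)}$.
The analytic type of the model thus varies continuously, while any finite
set of functions has the same orders for all but finitely many $j(0)$. So
Theorem \ref{main} fails for analytic types.

When the cubic is smooth, the stalk of the intersection complex consists of
$H^0$ and $H^1$ of the cubic. In large residue characteristic, the $p$-adic
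point $v=0$, $x=0$, $w=\pi$, with $j\in\cO$ and $\bar j^3\neq1$, therefore
has
$$\IC_F=\#C_{\bar j}(\kappa)-\#\kappa .$$
So Theorem \ref{padic} needs leading terms, and not only orders.

\medskip\noindent
{\bf Example 2.} Keep the same $X$, and let $e$ be arbitrary. On the plane
$v=0$, $x=0$, each $g_i$ is either zero or of the form $w^a(h(j)+O(w))$
with $h\neq0$. In the second case its order along the arc is $ae$, unless
$h(j(0))=0$. By Theorem \ref{main}, all the arcs with $j(0)$ outside a
finite set are equisingular. In particular, the topology of the model does
not depend on whether the cubic $C_{j(t)}$ is constant along the arc or
varies.

\medskip\noindent
{\bf Example 3.} Here no finite set of functions works in all depths. Let
$S\subset{\mathbb P}^3$ be the Fermat quartic, and $X=\{f=0\}\subset\C^4$
its cone. A very general point of the K3 surface $S$ lies on no rational
curve. On the other hand, $S$ contains a line and has infinitely many
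automorphisms, so it contains infinitely many smooth rational curves (see
[Hu]).

For $b\geq1$, and $a\in X$ with $a_1\neq0$, put $\gamma_a=t^ba$. These arcs
belong to the chart with $\Delta=\partial f/\partial z_1$ and $e=3b$. Let
$Y^*\subset Y$ be the closed set where $q$ and all the coordinates of $z$
have a common root.

Suppose first that $[a]\in S$ lies on no rational curve. Let
$\Phi\in X(\C[[\tau,t]])$ be a deformation of $\gamma_a$. Write
$\Phi=h\Psi$, where $h$ is a Weierstrass polynomial in $t$, and the
coordinates of $\Psi$ have no common factor. If $\Psi(0,0)=0$, resolving
the rational map $[\Psi]$ to $S$ produces a rational curve through $[a]$.
This is excluded, so $\deg h=b$, and $\Psi$ deforms the constant arc $a$.

By Lemma \ref{model}, every formal curve in $Y$ through $\rho(\gamma_a)$
then has $q=h^3$ and $h\mid z$. Hence the germ of $Y$ at this point lies in
$Y^*$. Moreover, all these curves factor through one formally smooth formal
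scheme, namely that of pairs $(h,\Psi)$ times $D^\infty$. Its ring of
functions is a domain. So if a product of two functions on
$Y_{\rho(\gamma_a)}$ is nilpotent, one of them vanishes on all formal
curves, and is itself nilpotent. Thus the model of $\gamma_a$ has a single
branch.

Suppose next that $[a]$ lies on a smooth rational curve of degree $b$.
Parametrize it by forms $\varphi(t,\tau)$ of degree $b$, with no common
zero and with $\varphi(1,0)=a$. Then $\varphi$ is a deformation of
$\gamma_a$, and gives a formal curve in $Y$ which is not contained in
$Y^*$. If $Y$ had a single branch at $\rho(\gamma_a)$, the component
through this point would contain $\rho(\gamma_{a'})$ for very general $a'$
near $a$. By the first case, that component would lie in $Y^*$, a
contradiction. So the model of $\gamma_a$ has at least two branches.

Now let $g_1,\dots,g_s$ be any nonzero functions on $X$. Choose a smooth
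rational curve in $S$ on which neither $z_1$ nor the lowest homogeneous
part of any $g_i$ vanishes identically. Let $b$ be its degree, $[a]$ a
general point of it, and $a'$ a very general point of $X$. Every $g_i$ has
the same order along $\gamma_a$ and $\gamma_{a'}$. The number of branches
is a topological invariant, so these two arcs are not equisingular.

\end{document}
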